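\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=(\roman*),topsep=2pt,itemsep=1pt}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\HEM}{H_{\mathrm{EM}}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\argmax}{argmax}

\begin{document}

\title{Invariance and Convergence at Every Truncation Level in Dynamic Discrete Choice Models with Unobserved Heterogeneity}
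\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Chen, Kasahara and Shimotsu (2026) show that stopping the inner solver of the EM-NPL algorithm after $q$ steps leaves the estimator unchanged when utility is linear in parameters. Their convergence guarantee is local and requires a large $q$ and a large sample. We remove these restrictions by also iterating on the derivative of the fixed point and on one adjoint vector. For any smooth utility, any finite sample and any $q\ge1$, the resulting estimator is numerically the maximum likelihood estimator. In single-agent models with analytic utility, the algorithm converges to a stationary point of the likelihood from every starting value. Both results extend to dynamic games as long as the equilibrium Jacobian stays away from singularity. Every nondegenerate interior local maximum attracts the algorithm, at the slower of the untruncated rate and the rate of $q$ inner steps. For the original algorithm, we show that invariance and convergence can both fail at any given $q$, and we compute its exact local rate in single-agent linear models.
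\end{abstract}

\section{Introduction}

\noindent Likelihood estimation of a dynamic discrete choice (DDC) model involves two loops. The outer loop searches over parameters, and the inner loop solves a dynamic program or an equilibrium condition \citep{rust1987}. With a finite mixture of unobserved types, the outer loop is usually an Expectation-Maximization (EM) algorithm, and each of its iterations calls the inner loop once for every type \citep{arcidiacono2011}. It is therefore useful to know how little inner work an outer iteration needs.

\citet{cks2026}, henceforth CKS, study this question for the nested pseudo-likelihood (NPL) method of \citet{am2002,am2007}. Their EM-NPL($q$) algorithm runs $q$ inner steps per outer iteration. Their main result (Theorem 1) is that the estimator does not depend on $q$, provided that the inner equation does not involve the candidate parameter and the solver has no spurious fixed points. They call the first condition $\theta$-separability and verify it for utility that is linear in parameters. They also prove local convergence (Theorem 3), provided that the untruncated algorithm is locally stable, the solver is differentiable, and both $q$ and the sample are large. This leaves nonlinear utility without an invariance result. It also leaves small values of $q$, where invariance matters most, without a guarantee that the algorithm finds the estimator.

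This paper closes both gaps. We study a variant of the algorithm, EM-TPL($q$), for ``tangent pseudo-likelihood.'' It stores the fixed point, its derivative with respect to the parameters, and one adjoint vector, and it gives each of them $q$ inner steps per outer iteration. We obtain three results, each valid in every finite sample and for every $q\ge1$.

First, truncation invariance holds for any twice continuously differentiable utility (Theorem \ref{thm:invariance}). The common estimator is the full-solution maximum likelihood estimator (MLE), including the contribution of the initial state. The absence of spurious fixed points is proved for the solvers we use.

Second, the algorithm converges globally (Theorem \ref{thm:global}). In a single-agent model, one step of successive approximation per outer iteration is enough: from any starting value, every limit point is a stationary point of the likelihood, and the whole sequence converges if utility is analytic. The same holds in games, with a Krylov solver, unless the equilibrium Jacobian degenerates along the sequence. No tuning constant has to be small.

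Third, the global guarantee costs nothing in the local rate (Theorem \ref{thm:local}). Every nondegenerate interior local maximum is attracting, with rate at most $\max\{\hat\rho,\gamma_q\}$. Here $\hat\rho<1$ is the rate without truncation and $\gamma_q<1$ is the contraction factor of $q$ inner steps. The solver need not be differentiable. For successive approximation, the bound equals the spectral radius of the iteration.

We also examine the unmodified algorithm of CKS. For any $q$, without $\theta$-separability it can lose an arbitrary amount of efficiency or diverge (Proposition \ref{prop:failure}), so some modification is needed. For single-agent policy valuation with linear utility, its local rate is exactly the larger of the untruncated rate and $\beta^q$, where $\beta$ is the discount factor (Theorem \ref{thm:original}). In that class, ``sufficiently large $q$'' in their Theorem 3 can be replaced by ``every $q$.''

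Two other papers are especially close. \citet{fukasawa2026} extends the efficient pseudo-likelihood method of \citet{dearing2025} to nonlinear models by linearizing the equilibrium constraint. He relates the fixed points to the first-order conditions of the MLE, and obtains fast local convergence in large samples and global convergence with a line search. We use the same tangent approximation. His iteration is defined by exact solutions of the linearized equations, whereas ours never solves them. \citet{quirynen2018} introduce iterated sensitivities for inexact Newton methods in nonlinear programming, and show that these preserve the local contraction rate of the inner scheme. The idea of iterating on the derivative is theirs, and Theorem \ref{thm:local}(iii) is the EM counterpart of their result. Relative to these papers, our main contribution is convergence from arbitrary starting values with a fixed number of inner steps, by an algorithm that retains the local rate and allows nonsmooth solvers.

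Few inner steps are also used in Bayesian DDC estimation \citep{imai2009}, and in single-loop methods for bilevel and inverse problems \citep{ji2022,suonpera2022,bonazzoli2024,zhou2026}. The latter analyze gradient steps whose size is restricted by constants of the problem. \citet{oguz2026} handle nonlinear utility with a different estimator, whose fixed points are solved in advance. We borrow several standard tools: the Newton M-step of \citet{lange1995}, adjoint error correction \citep{pierce2000}, diminishing step radii \citep{lyu2020}, the backtracking rule of \citet{eisenstat1994}, and the finite-length argument of \citet{absil2005}.

\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean norm and its operator norm, with $\|A^{-1}\|=\infty$ if $A$ is singular. The spectrum and spectral radius are $\spec(\cdot)$ and $\rho(\cdot)$. Subscripts on maps denote Jacobians. For a symmetric matrix $H$, the matrix $[H]_h$ is obtained by raising every eigenvalue below $h$ to $h$. It is continuous in $H$ and satisfies $[H]_h\succeq H$ and $[H]_h\succeq hI$.

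\medskip
\noindent\textbf{Outline.} Sections \ref{sec:model} and \ref{sec:framework} set out the model and the algorithm. Section \ref{sec:theory} states the results, Section \ref{sec:guidance} discusses their use, and Section \ref{sec:conclusion} lists what remains open. The proofs are in Appendix \ref{sec:proofs}.

\section{Model}\label{sec:model}

\noindent The setting is that of CKS. There are $N$ markets, each with $J$ firms observed for $T$ periods. A market has a permanent unobserved type $m\in\{1,\dots,M\}$, drawn with probability $\pi_m$. In state $x\in\mX$ the firms choose a profile $a\in\mA^J$. Firm $j$ receives $U_j(x,a;\theta^m)$ plus a private shock attached to its own action, and the state moves according to $f(x'|x,a)$. The transition law $f$ and the discount factor $\beta\in(0,1)$ are taken as given.

\begin{assumption}\label{ass:model}
\leavevmode
\begin{enumerate}
\item $\mX$ and $\mA$ are finite. The shocks are i.i.d.\ Type I extreme value and affect transitions only through actions.
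\item $\theta^m$ lies in a compact convex polytope $\Theta\subset\bR^{d_\theta}$ with nonempty interior, and $\pi_m\ge\underline\pi$ for some $\underline\pi\in(0,1/M)$. Utility is twice continuously differentiable in $\theta$ on an open set containing $\Theta$.
\item The state process is irreducible when all actions have positive probability. The first observed state is drawn from the stationary distribution of the market's type.
\end{enumerate}
\end{assumption}

We maintain Assumption \ref{ass:model} throughout. In Theorems \ref{thm:invariance}--\ref{thm:local} it serves only to define the likelihood; the data are arbitrary.

Fix a type. Let $v=(v_j(x,a_j))$ collect the conditional value functions, and let $P_j(a_j|x;v)\propto\exp v_j(x,a_j)$ be the conditional choice probabilities (CCPs). With $\kappa$ denoting Euler's constant, a Markov perfect equilibrium solves $v=\Phi^v(\theta,v)$, where
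\[
\Phi^v_j(\theta,v)(x,a_j)\coloneqq\sum_{a_{-j}}\prod_{l\ne j}P_l(a_l|x;v)\Bigl\{U_j(x,a;\theta)+\beta\sum_{x'}f(x'|x,a)\Bigl[\log\sum_{a'\in\mA}e^{v_j(x',a')}+\kappa\Bigr]\Bigr\}.
\]

The stationary distribution also solves a fixed-point problem, and we truncate that problem too. Let $F(v)$ be the state transition matrix under these CCPs. Its pattern of zeros does not depend on $v$. If it is positive, put $\bar F(v)\coloneqq F(v)$ and $\nu\coloneqq1$. Otherwise put $\bar F(v)\coloneqq\{(I+F(v))/2\}^{\nu}$, with $\nu$ the smallest power that gives a positive matrix. Write the stationary distribution as proportional to $e^{z(x)}$, where $z(x_0)=0$ at a reference state. By the Perron--Frobenius theorem, it is characterized by $z=\Phi^z(v,z)$, where
\[
\Phi^z(v,z)(x')\coloneqq\log\sum_xe^{z(x)}\bar F(v)(x,x')-\log\sum_xe^{z(x)}\bar F(v)(x,x_0).
\]
With $Y^m=(v^m,z^m)$, the likelihood of market $i$ under type $m$ is
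\[
\mL_i(Y^m)\coloneqq\frac{e^{z^m(x_{i1})}}{\sum_xe^{z^m(x)}}\prod_{t=1}^T\prod_{j=1}^JP_j(a_{jit}|x_{it};v^m).
\]
To treat the initial state as exogenous instead, delete $z$ and the first factor. Theorems \ref{thm:invariance}--\ref{thm:local} then hold without Assumption \ref{ass:model}(iii).

\section{Framework}\label{sec:framework}

\subsection{Fixed-Point Equations for Estimation}

\noindent Let $\alpha\coloneqq(\theta^1,\dots,\theta^M,\pi_1,\dots,\pi_{M-1})$, which ranges over a polytope $\mK$. Stack the types into $Y\coloneqq(Y^1,\dots,Y^M)$ and their equations into $Y=\Phi(\alpha,Y)$. Define
\[
A(\alpha,Y)\coloneqq I-\Phi_Y(\alpha,Y),\qquad \ell(\alpha,Y)\coloneqq\frac1N\sum_{i=1}^N\log\sum_{m=1}^M\pi_m\mL_i(Y^m).
\]
A pair $\zeta=(\alpha,Y)$ with $\alpha\in\mK$ and $Y=\Phi(\alpha,Y)$ is an \emph{equilibrium}. It is \emph{regular} if $A(\alpha,Y)$ is nonsingular. The MLE maximizes $\ell$ over all equilibria.

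Near a regular equilibrium, the equilibria form a twice continuously differentiable branch $\alpha\mapsto Y(\alpha)$. Along it, the log-likelihood is $L(\alpha)\coloneqq\ell(\alpha,Y(\alpha))$. The derivative $D(\alpha)\coloneqq Y_\alpha(\alpha)$ and the adjoint vector $\lambda(\alpha)$ complete the system
\begin{equation}\label{eq:system}
Y=\Phi(\alpha,Y),\qquad AD=\Phi_\alpha,\qquad A^\top\lambda=\nabla_Y\ell .
\end{equation}
A regular equilibrium is \emph{stationary} if $\nabla L(\alpha)^\top(\alpha'-\alpha)\le0$ for all $\alpha'\in\mK$. Let $\mE_N$ be the set of points $(\alpha,Y(\alpha),D(\alpha),\lambda(\alpha))$ generated by stationary regular equilibria.

\subsection{The Fixed-Point Solvers}

\noindent A solver consists of two maps, both applied type by type. The map $\Gamma^q(\alpha,Y)$ takes $q$ steps from $Y$ on the first equation in \eqref{eq:system}. The map $S^q(B,b,y)$ takes $q$ steps from $y$ on a linear system with matrix $B$ and right-hand side $b$. Matrix right-hand sides are treated column by column.

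\begin{example}[Successive Approximation, SA]
$\Gamma^q(\alpha,\cdot)$ is the $q$-fold composition of $\Phi(\alpha,\cdot)$, and $S^q(B,b,\cdot)$ is the $q$-fold composition of $y\mapsto b+(I-B)y$.
\end{example}

\begin{example}[Conjugate Gradient Least Squares, CGLS]
$S^q(B,b,y)$ minimizes $\|b-By'\|$ over
\[
y'\in y+\operatorname{span}\{(B^\top B)^{l}B^\top(b-By):0\le l<q\}.
\]
If there are several minimizers, take the one closest to $y$. To define $\Gamma^q$, write $r(Y)\coloneqq\Phi(\alpha,Y)-Y$ for the residual, and let $s\coloneqq S^q(A(\alpha,Y),r(Y),0)$ be the truncated Newton step. Let $\omega$ be the first of $1,\frac12,\frac14,\dots$ such that
\begin{equation}\label{eq:test}
\|r(Y+\omega s)\|\le\|r(Y)\|-\tfrac{\omega}{2}\bigl(\|r(Y)\|-\|r(Y)-A(\alpha,Y)s\|\bigr).
\end{equation}
Such an $\omega$ exists, because either $s=0$ or the term in parentheses is positive. Set $\Gamma^q(\alpha,Y)\coloneqq Y+\omega s$, unless $\|r(Y+\omega s)\|>\|r(0)\|+1$, in which case reset to $\Gamma^q(\alpha,Y)\coloneqq0$. The reset only keeps the iterates bounded.
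\end{example}

We call a solver \emph{admissible} if it is SA and $J=1$, or if it is CGLS and $J$ is arbitrary. The analysis rests on the following property, which does not require differentiability.

\begin{definition}[Contractive Solver]\label{def:contractive}
Let $\mZ$ be a compact set of regular equilibria and let $\gamma\in(0,1)$. A solver is $\gamma$-contractive on $\mZ$ if there are $R>0$ and norms $|\cdot|_\zeta$ and $|\cdot|'_\zeta$, continuous in $\zeta\in\mZ$, with the following property. Whenever $\zeta=(\alpha,Y^*)\in\mZ$ and $\|Y-Y^*\|\le R$, the matrix $A=A(\alpha,Y)$ is nonsingular and, for all $b$ and $y$,
\begin{align*}
|\Gamma^q(\alpha,Y)-Y^*|_\zeta&\le\gamma|Y-Y^*|_\zeta,\\
|S^q(A,b,y)-A^{-1}b|_\zeta&\le\gamma|y-A^{-1}b|_\zeta,\\
|S^q(A^\top,b,y)-A^{-\top}b|'_\zeta&\le\gamma|y-A^{-\top}b|'_\zeta .
\end{align*}
The local modulus $\gamma_q(\zeta)$ is the infimum of the $\gamma$ for which this holds on the equilibria in some closed neighborhood of $\zeta$.
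\end{definition}

\begin{lemma}\label{lem:solvers}
Let $q\ge1$.
\begin{enumerate}
\item Suppose $J=1$. Then $A(\alpha,Y)$ is nonsingular everywhere, and each $\alpha\in\mK$ has exactly one equilibrium. There are a norm $|\cdot|$ and $\gamma_0<1$ such that
\begin{equation}\label{eq:globalcontraction}
|\Phi(\alpha,Y)-Y(\alpha)|\le\gamma_0|Y-Y(\alpha)|\qquad\text{for all }\alpha\in\mK\text{ and all }Y.
\end{equation}
SA is contractive on the set of all equilibria, and $\gamma_q(\zeta)\le\rho(\Phi_Y)^q=\max\{\beta,\tau\}^q$. Here $\tau<1$ is the largest modulus of an eigenvalue other than $1$ of the matrices $\bar F(v^m)$.
\item For any $J$, CGLS is contractive on every compact set of regular equilibria. Moreover, $\gamma_q(\zeta)\le\{(c_A^2-1)/(c_A^2+1)\}^q$, where $c_A\coloneqq\|A(\zeta)\|\,\|A(\zeta)^{-1}\|$.
\end{enumerate}
\end{lemma}

Part (ii) covers equilibria at which iterating $\Phi$ is unstable. Its proof uses only that the linear solver shrinks the residual by a fixed factor. It therefore also applies to GMRES wherever GMRES has that property, without the smoothing that CKS introduce.

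\subsection{The EM-TPL($q$) Estimator}

\noindent Given a state $(\alpha,Y,D,\lambda)$, let $w_{im}\coloneqq\pi_m\mL_i(Y^m)/\sum_{m'}\pi_{m'}\mL_i(Y^{m'})$ be the posterior type probabilities. Define the complete-data criterion and its Lagrangian along the stored tangent plane by
\begin{align*}
\ell^c(\tilde\alpha,\tilde Y;w)&\coloneqq\frac1N\sum_{i,m}w_{im}\log\{\tilde\pi_m\mL_i(\tilde Y^m)\},\\
Q(d)&\coloneqq\ell^c(\alpha+d,Y+Dd;w)+\lambda^\top\{\Phi(\alpha+d,Y+Dd)-Y-Dd\}.
\end{align*}
Evaluating $Q$ and its derivatives requires no fixed-point computation.

Fix any $h>0$ and any positive step caps such that
\begin{equation}\label{eq:caps}
\Delta_k\to0,\qquad\sum_k\Delta_k=\infty,\qquad\Delta_{k+1}/\Delta_k\to1 .
\end{equation}
An example is $\Delta_k=\Delta_0/\sqrt{k+1}$, with $\Delta_0$ as large as desired.

\begin{definition}[EM-TPL($q$) Algorithm]
Start from any $(\alpha_0,Y_0,D_0,\lambda_0)$ with $\alpha_0\in\mK$, and repeat the following for $k=0,1,\dots$.

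\smallskip
\noindent\textbf{E-Step.} Form $w$ and $Q$ at the current state. Set $g_k\coloneqq\nabla Q(0)$ and $H_k\coloneqq[-\nabla^2Q(0)]_h$.

\smallskip
\noindent\textbf{M-Step.} Compute
\[
\bar d_k\coloneqq\argmax_{d:\ \alpha_k+d\in\mK}\bigl\{g_k^\top d-\tfrac12d^\top H_kd\bigr\},\qquad
t_k\coloneqq\min\Bigl\{1,\frac{\Delta_k}{(1+\|D_k\|)\|\bar d_k\|}\Bigr\},
\]
with $t_k=1$ if $\bar d_k=0$. Set $d_k\coloneqq t_k\bar d_k$ and $\alpha_{k+1}\coloneqq\alpha_k+d_k$.

\smallskip
\noindent\textbf{Inner Steps.} Set $Y_{k+1}\coloneqq\Gamma^q(\alpha_{k+1},Y_k+D_kd_k)$. With $A$, $\Phi_\alpha$ and $\nabla_Y\ell$ evaluated at $(\alpha_{k+1},Y_{k+1})$, set
\[
D_{k+1}\coloneqq S^q(A,\Phi_\alpha,D_k),\qquad\lambda_{k+1}\coloneqq S^q(A^\top,\nabla_Y\ell,\lambda_k).
\]
\end{definition}

\begin{definition}[EM-TPL($q$) Estimator]
Let $\mE_N^q$ be the set of states with $A(\alpha,Y)$ nonsingular that one iteration leaves unchanged. An EM-TPL($q$) estimator is an element of $\mE^q_N$ with the largest value of $\ell$.
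\end{definition}

Two features of the iteration drive the results. The solver starts from the prediction $Y_k+D_kd_k$, so moving the parameter creates only a second-order error in $Y$. The adjoint term in $Q$ makes the errors in $D$ and $\lambda$ enter the score only through their product. Hence an outer step disturbs later scores by an amount of smaller order than the step itself. Any inner contraction, however weak, can absorb such a disturbance.

\section{Theoretical Properties}\label{sec:theory}

\subsection{Truncation Invariance}

\noindent The first theorem requires neither linear utility nor $\theta$-separability.

\begin{theorem}[Truncation Invariance]\label{thm:invariance}
Let the solver be admissible. In every sample, $\mE_N^q=\mE_N$ for all $q\ge1$. If some MLE is a regular equilibrium, which is always so when $J=1$, then for every $q\ge1$ the EM-TPL($q$) estimators are exactly the regular MLEs.
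\end{theorem}

The estimator thus needs no separate large-sample theory: it is consistent and efficient whenever the MLE is. The EM-NPL estimator is in general not the MLE, because its M-step holds the initial distribution fixed and, under policy valuation in games, the rivals' CCPs as well.

\begin{remark}[Keeping the EM-NPL target]
The same device reproduces the EM-NPL estimating equations if these are preferred. Take any inner equation $Y=G(\theta,Y,\dots)$ of CKS with $I-G_Y$ nonsingular. Append $D=G_\theta+G_YD$, apply the truncated solver to both equations at the previous parameter $\theta$, and use $Y+D(\vartheta-\theta)$ for the candidate $\vartheta$ in the M-step. When both equations hold, this affine function and the exact solution have the same value and derivative at $\vartheta=\theta$. The first-order conditions are then those of untruncated EM-NPL.
\end{remark}

\subsection{Global Convergence}

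\noindent Invariance concerns only the fixed points. The next theorem shows that the algorithm reaches them.

\begin{theorem}[Global Convergence for Every $q$]\label{thm:global}
Let the solver be admissible. Fix any sample, any $q\ge1$ and any starting value. If $J>1$, suppose that
\begin{equation}\label{eq:nonsingular}
\limsup_{k\to\infty}\|A(\alpha_k,Y_k)^{-1}\|<\infty .
\end{equation}
\begin{enumerate}
\item The sequence $(\alpha_k,Y_k,D_k,\lambda_k)$ is bounded, $\ell(\alpha_k,Y_k)$ converges, and every limit point belongs to $\mE_N$.
\item If utility is real analytic in $\theta$, the sequence converges to a single element of $\mE_N$.
\end{enumerate}
\end{theorem}

No identification condition is used. Part (ii) therefore covers mixtures with too many types, where stationary points need not be isolated, as well as limits on the boundary of $\mK$.

\subsection{Local Convergence}

\noindent At a regular equilibrium, let $\HEM(\alpha)$ be minus the Hessian of $\tilde\alpha\mapsto\ell^c(\tilde\alpha,Y(\tilde\alpha);w)$ at $\tilde\alpha=\alpha$, with $w$ computed at $(\alpha,Y(\alpha))$. This is the curvature of the M-step of the full-solution EM algorithm.

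\begin{theorem}[Local Convergence for Every $q$]\label{thm:local}
Let the solver be admissible, and fix any sample and any $q\ge1$. Let $\hat\zeta=(\hat\alpha,\hat Y)$ be a stationary regular equilibrium with $\hat\alpha$ interior to $\mK$ and $\mI\coloneqq-\nabla^2L(\hat\alpha)\succ0$. Put $\hat H\coloneqq[\HEM(\hat\alpha)]_h$ and $\hat\rho\coloneqq\rho(I-\hat H^{-1}\mI)$. Let $\delta_k$ be the deviation of the $k$-th state from the element of $\mE_N$ generated by $\hat\zeta$. Then $\hat\rho<1$, and the following hold.
\begin{enumerate}
\item If $\|\delta_0\|$ is small enough, then $\delta_k\to0$.
\item Whenever $\delta_k\to0$, we have $t_k=1$ for all large $k$, and
\[
\limsup_{k\to\infty}\|\delta_k\|^{1/k}\le\max\{\hat\rho,\gamma_q(\hat\zeta)\}<1 .
\]
\item For SA, the iteration with $t_k=1$ is differentiable at this fixed point. Its Jacobian has spectrum $\spec(I-\hat H^{-1}\mI)\cup\spec(\Phi_Y(\hat\zeta)^q)$, so its spectral radius equals $\max\{\hat\rho,\beta^q,\tau^q\}$.
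\end{enumerate}
\end{theorem}

If $h$ does not exceed the smallest eigenvalue of $\HEM(\hat\alpha)$, then $\hat\rho$ is the rate of the full-solution EM algorithm \citep{dempster1977}. Stability of the untruncated iteration is here a conclusion and not a hypothesis, and the rate has no sampling remainder.

\subsection{The Original EM-NPL($q$) Algorithm}

\noindent We recall the algorithm of CKS for $J=1$. For each type it stores $(\pi_m,\theta^m,P^m)$ and a nuisance variable that determines the integrated value function $V$. Given a candidate $\vartheta$, it runs $q$ inner steps from the stored nuisance variable and forms logit probabilities $\Lambda$ with index $U(x,a;\vartheta)+\beta\sum_{x'}f(x'|x,a)V(x')$. The pseudo-likelihood is the stationary probability of $x_{i1}$ under $P^m$ times $\prod_t\Lambda(a_{it}|x_{it})$. The E-step computes posterior weights at $\vartheta=\theta^m$. The M-step averages them to update $\pi_m$, and maximizes the weighted log pseudo-likelihood to update $\theta^m$. The solver output and $\Lambda$ at the maximizer become the new nuisance variable and the new $P^m$. EM-NPL is the same algorithm with an exact inner solution.

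The following proposition shows that $\theta$-separability cannot simply be deleted from Theorem 1 of CKS, nor large $q$ from their Theorem 3.

\begin{proposition}[Failure without $\theta$-Separability]\label{prop:failure}
Fix $q\ge1$ and $c>1$. Consider EM-NPL($q$) with SA on the Bellman equation, and let $J=M=d_\theta=1$.
\begin{enumerate}
\item In some model, its asymptotic variance is $1+c^2$ times that of EM-NPL.
\item In some model, EM-NPL reaches its estimate $\hat\theta$ in one iteration, whereas EM-NPL($q$) obeys $\theta_{k+1}-\hat\theta=-c(\theta_k-\hat\theta)$ for $k\ge1$, whenever $\hat\theta$ and $\theta_{k+1}$ are interior.
\end{enumerate}
\end{proposition}

Now let $U(x,a;\theta)=\phi(x,a)^\top\theta$. In the $\theta$-separable policy valuation equation, the nuisance variable is a matrix $W$ with $d_\theta+1$ columns, and $V=W(\vartheta^\top,1)^\top$. The inner equation is $W=b(P)+\beta F^PW$, where $F^P$ is the state transition matrix under $P$ and row $x$ of $b(P)$ is $\sum_aP(a|x)(\phi(x,a)^\top,\kappa-\log P(a|x))$. Let $R^q$ and $R^{\mathrm{NPL}}$ be the Jacobians of the truncated and untruncated population iterations at the true value, as in Proposition 2 of CKS.

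\begin{theorem}[Exact Rate of EM-NPL($q$)]\label{thm:original}
Let $J=1$, let utility be linear in parameters, and let SA be applied to the $\theta$-separable policy valuation equation. Suppose that the model is correctly specified, the true parameter is interior, and the population M-step Hessian is nonsingular. Then, for every $M$ and every $q\ge1$,
\[
\rho(R^q)=\max\{\rho(R^{\mathrm{NPL}}),\beta^q\}.
\]
\end{theorem}

CKS deduce local convergence, with probability approaching one, from $\rho(R^q)<1$. In this class their Theorem 3 therefore holds for all $q\ge1$. Their Theorem 4 bounds $|\rho(R^q)-\rho(R^{\mathrm{NPL}})|$ by a root of the inner approximation error. Here that difference is exactly zero once $\beta^q\le\rho(R^{\mathrm{NPL}})$.

\section{Practical Guidance}\label{sec:guidance}

\paragraph{Choosing $q$.} Any $q$ gives the same estimator and the same convergence guarantee. Under SA with $\hat\rho>0$, the local rate stops improving once $q\ge\log\hat\rho/\log\max\{\beta,\tau\}$. For instance, if $\hat\rho=0.8$ and $\tau\le\beta=0.95$, then $q=5$ attains the untruncated rate.

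\paragraph{Cost per iteration.} The matrix $D$ can be kept block diagonal across types, with zero columns for the mixing weights. Each type then needs $q$ steps on $d_\theta+2$ systems, against $d_\theta+1$ in the linear case of CKS. Forming $H_k$ also requires second derivatives of $\Phi$ along the stored tangent directions, and one evaluation of $\Phi^z$ uses $\nu$ products with $F(v)$. We report no simulations and make no claim about running time.

\section{Conclusion}\label{sec:conclusion}

\noindent Once the derivative and the adjoint are iterated together with the fixed point, truncation changes neither the estimator nor the convergence guarantee, whatever the smooth utility function and whatever the value of $q$. Two limitations remain. As with any EM algorithm, the limit is a stationary point and need not be the global maximum, so several starting values are still advisable. In games, we prove nothing about sequences along which the equilibrium Jacobian approaches singularity, as it does at a fold of the equilibrium correspondence.

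\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Supporting Lemmas}

\noindent In estimates, $c$ and $C$ denote positive constants that do not depend on $k$ and may change from line to line. Let $\mZ$ be a compact set of regular equilibria. By the implicit function theorem and compactness, the branch through each point of $\mZ$ is defined on a ball of fixed radius and contains all equilibria within a fixed distance of that point. On these branches $D(\cdot)$ and $\lambda(\cdot)$ are uniformly Lipschitz, and $\nabla^2L$ is uniformly continuous. All $O(\cdot)$ and $o(\cdot)$ terms are uniform over $\mZ$.

\begin{lemma}[Residuals]\label{lem:residual}
Fix a type, and let $\alpha$ range over $\mK$.
\begin{enumerate}
\item Any set on which $r=\Phi(\alpha,Y)-Y$ is bounded is itself bounded. Hence the set of equilibria is compact, and under CGLS the range of $\Gamma^q$ is bounded.
\item If $B$ is nonsingular with condition number $c_B$, then under CGLS
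\[
\|b-BS^q(B,b,y)\|\le\Bigl(\frac{c_B^2-1}{c_B^2+1}\Bigr)^q\|b-By\|.
\]
\item Consider CGLS on a bounded set of pairs $(\alpha,Y)$ on which $\|A^{-1}\|$ is bounded. There is $\gamma'<1$ such that $\|r(\Gamma^q(\alpha,Y))\|\le\gamma'\|r(Y)\|$ on this set. If $\|r(Y)\|$ is small enough, then $\Gamma^q(\alpha,Y)=Y+s$, where
\[
\|s\|\le C\|r(Y)\|,\qquad\|r(Y+s)\|\le\|r(Y)-As\|+C\|r(Y)\|^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\|\Phi^v(\theta,v)\|_\infty\le C+\beta\|v\|_\infty$, a bound on the residual bounds $v$. The entries of $\bar F(v)$ then lie in $[\epsilon,1]$ for some $\epsilon>0$. Thus $\|\Phi^z\|_\infty\le\log(1/\epsilon)$, which bounds $z$. The reset rule guarantees $\|r(\Gamma^q)\|\le\|r(0)\|+1$.

(ii) Let $s_1$ and $s_2$ be the extreme singular values of $B$, and put $\eta=2/(s_1^2+s_2^2)$. Apply $y\mapsto y+\eta B^\top(b-By)$ a total of $q$ times. The result lies in the affine space over which CGLS minimizes, and its residual is $(I-\eta BB^\top)^q(b-By)$. Finally, $\|I-\eta BB^\top\|=(c_B^2-1)/(c_B^2+1)$.

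(iii) Write $r=r(Y)$. By (ii), $\|r\|-\|r-As\|\ge c\|r\|$ and $\|s\|\le2\|A^{-1}\|\|r\|$. For $\omega\in(0,1]$, Taylor's theorem and convexity of the norm give
\[
\|r(Y+\omega s)\|\le\|r\|-\omega(\|r\|-\|r-As\|)+C\omega^2\|r\|^2 .
\]
So \eqref{eq:test} holds whenever $\omega\|r\|$ is below a fixed positive constant. The accepted $\omega$ is therefore bounded away from zero, and \eqref{eq:test} yields $\gamma'$. A reset only lowers the residual further. If $\|r\|$ is small, then $\omega=1$ and there is no reset.
\end{proof}

\begin{lemma}[Score and curvature]\label{lem:score}
Let $(\alpha,Y(\alpha))\in\mZ$. Then $\HEM(\alpha)\succeq-\nabla^2L(\alpha)$. For a state $(\alpha,Y,D,\lambda)$, put $e=\|Y-Y(\alpha)\|$ and $\sigma=\|D-D(\alpha)\|+\|\lambda-\lambda(\alpha)\|$. As $e+\sigma\to0$,
\[
\nabla Q(0)=\nabla L(\alpha)+O(e+\sigma^2),\qquad-\nabla^2Q(0)=\HEM(\alpha)+o(1).
\]
\end{lemma}

\begin{proof}
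If $w$ is computed at $(\alpha,Y)$, Jensen's inequality shows that $\ell-\ell^c(\cdot\,;w)$ is minimized at $(\alpha,Y)$. For $Y=Y(\alpha)$, the second-order condition along the branch is the first claim. For any $Y$, the first-order condition says that $\ell$ and $\ell^c$ have the same gradient at $(\alpha,Y)$. Hence
\[
\nabla Q(0)=\nabla_\alpha\ell+D^\top\nabla_Y\ell+(\Phi_\alpha-AD)^\top\lambda .
\]
Put $D^\circ=A^{-1}\Phi_\alpha$ and $\lambda^\circ=A^{-\top}\nabla_Y\ell$, both evaluated at $(\alpha,Y)$. Substitution gives
\[
\nabla Q(0)=\nabla_\alpha\ell+(D^\circ)^\top\nabla_Y\ell-(D-D^\circ)^\top A^\top(\lambda-\lambda^\circ).
\]
The first two terms sum to $\nabla L(\alpha)+O(e)$. The last is $O((\sigma+e)^2)$, because $D^\circ=D(\alpha)+O(e)$ and $\lambda^\circ=\lambda(\alpha)+O(e)$.

The matrix $\nabla^2Q(0)$ is continuous in the state, so for the last claim it suffices to take $e=\sigma=0$. Let $G(\tilde\alpha,\tilde Y)=\ell^c(\tilde\alpha,\tilde Y;w)+\lambda^\top\{\Phi(\tilde\alpha,\tilde Y)-\tilde Y\}$. Its gradient in $\tilde Y$ at $(\alpha,Y)$ is $\nabla_Y\ell-A^\top\lambda=0$, and $Y(\alpha+d)-Y-Dd=O(\|d\|^2)$. Therefore
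\[
Q(d)=G(\alpha+d,Y(\alpha+d))+O(\|d\|^3)=\ell^c(\alpha+d,Y(\alpha+d);w)+O(\|d\|^3).\qedhere
\]
\end{proof}

Let $\mu_k\coloneqq g_k^\top\bar d_k-\frac12\bar d_k^\top H_k\bar d_k$ be the value of the M-step. Since $d=0$ is feasible, optimality of $\bar d_k$ gives $g_k^\top\bar d_k\ge\bar d_k^\top H_k\bar d_k$. Together with $H_k\succeq hI$ and $0<t_k\le1$, this implies
\begin{equation}\label{eq:mstep}
\begin{gathered}
\tfrac h2\|\bar d_k\|^2\le\mu_k,\qquad0\le g_k^\top\bar d_k\le2\mu_k,\qquad g_k^\top d_k-\tfrac12d_k^\top H_kd_k\ge t_k\mu_k,\\
t_k\mu_k\ge\tfrac h2\|d_k\|^2,\qquad t_k\mu_k\ge\|d_k\|\sqrt{h\mu_k/2}.
\end{gathered}
\end{equation}

Suppose that the solver is $\gamma$-contractive on $\mZ$. Given a reference equilibrium $\zeta_k=(\alpha_k,Y(\alpha_k))\in\mZ$, define
\begin{gather*}
e_k\coloneqq|Y_k-Y(\alpha_k)|_{\zeta_k},\qquad
\sigma_k\coloneqq|D_k-D(\alpha_k)|_{\zeta_k}+|\lambda_k-\lambda(\alpha_k)|'_{\zeta_k},\\
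E_k\coloneqq e_k+\sigma_k^2,
\end{gather*}
where the norm of a matrix is the largest norm of its columns. By Lemma \ref{lem:score}, for small $E_k$ the matrix $H_k$ is bounded and
\begin{equation}\label{eq:scoreerror}
\|g_k-\nabla L(\alpha_k)\|\le CE_k,\qquad H_k\succeq-\nabla^2L(\alpha_k)-o(1)I .
\end{equation}

\begin{lemma}[One iteration]\label{lem:onestep}
Let $\zeta_k,\zeta_{k+1}\in\mZ$ lie on the same local branch, and fix $\gamma_1\in(\gamma,1)$.
\begin{enumerate}
\item If $e_{k+1}+\|d_k\|$ is small enough, then $\sigma_{k+1}\le\gamma_1\sigma_k+C(e_{k+1}+\|d_k\|)$, whatever the size of $\sigma_k$.
\item As $E_k+\|d_k\|\to0$, we have $E_{k+1}\le\gamma_1E_k+o(1)\|d_k\|$.
\item There is a constant $K>0$ such that $\Psi_k\coloneqq L(\alpha_k)-KE_k^2$ satisfies
\[
\Psi_{k+1}-\Psi_k\ge\tfrac12t_k\mu_k+E_k^2
\]
whenever $E_k+\|d_k\|$ is small enough.
\end{enumerate}
\end{lemma}

\begin{proof}
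Fix $\gamma_2\in(\gamma,\gamma_1)$. For small $\|d_k\|$, the norms at $\zeta_{k+1}$ are at most $\gamma_2/\gamma$ times those at $\zeta_k$.

(i) The linear system used to update $D_k$ has exact solution
\[
D^\circ=D(\alpha_{k+1})+O(e_{k+1})=D(\alpha_k)+O(e_{k+1}+\|d_k\|).
\]
Definition \ref{def:contractive} gives $|D_{k+1}-D^\circ|_{\zeta_{k+1}}\le\gamma|D_k-D^\circ|_{\zeta_{k+1}}$. The same two facts hold for $\lambda$. The triangle inequality proves (i), with $\gamma_2$ in place of $\gamma_1$.

(ii) The error of the prediction is
\begin{equation}\label{eq:prediction}
Y_k+D_kd_k-Y(\alpha_{k+1})=\{Y_k-Y(\alpha_k)\}+\{D_k-D(\alpha_k)\}d_k+O(\|d_k\|^2).
\end{equation}
It is small, so Definition \ref{def:contractive} applies and gives
\[
e_{k+1}\le\gamma_2e_k+C(\sigma_k+\|d_k\|)\|d_k\|=\gamma_2e_k+o(1)\|d_k\|.
\]
Squaring the bound from (i) gives $\sigma_{k+1}^2\le\gamma_2^2\sigma_k^2+o(1)(e_{k+1}+\|d_k\|)$. Adding the two inequalities yields $E_{k+1}\le(\gamma_2+o(1))E_k+o(1)\|d_k\|$.

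(iii) By Taylor's theorem, \eqref{eq:mstep} and \eqref{eq:scoreerror},
\begin{align*}
L(\alpha_{k+1})-L(\alpha_k)&\ge t_k\mu_k-CE_k\|d_k\|-o(1)\|d_k\|^2\\
&\ge t_k\mu_k-\tfrac h8\|d_k\|^2-C_1E_k^2\ \ge\ \tfrac34t_k\mu_k-C_1E_k^2
\end{align*}
for some constant $C_1$. The inequality $(\gamma_1a+b)^2\le\gamma_1a^2+b^2/(1-\gamma_1)$, part (ii) and \eqref{eq:mstep} give $E_{k+1}^2\le\gamma_1E_k^2+o(1)t_k\mu_k$. The claim follows with $K=(C_1+1)/(1-\gamma_1)$.
\end{proof}

\subsection{Proofs in Sections \ref{sec:framework} and \ref{sec:theory}}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:solvers}}]
We construct norms for one type. Their maximum over types is the required norm on the stacked space.

(i) Let $\osc(z)=\max z-\min z$, which is a norm on $\{z:z(x_0)=0\}$. Let $\epsilon(v)>0$ be the smallest entry of $\bar F(v)$. The Jacobian in $z$ of the first term of $\Phi^z$ is a stochastic matrix whose $(x',x)$ entry is
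\begin{equation}\label{eq:reversed}
\frac{e^{z(x)}\bar F(v)(x,x')}{\sum_ye^{z(y)}\bar F(v)(y,x')}\ \ge\ \epsilon(v)\frac{e^{z(x)}}{\sum_ye^{z(y)}} .
\end{equation}
All rows share a common part of mass $\epsilon(v)$, so this matrix shrinks $\osc$ by the factor $1-\epsilon(v)$. The second term of $\Phi^z$ does not affect $\osc$. For $J=1$, the Jacobian of $\Phi^v$ in $v$ is $\beta$ times a stochastic matrix, and $\Phi^v$ does not involve $z$. Thus $\Phi_Y$ is block triangular with contracting diagonal blocks, and $A$ is nonsingular. Banach's theorem, applied to $v$ and then to $z$, gives a unique equilibrium $(v(\theta),z(\theta))$.

Let $\epsilon=\min_{\theta\in\Theta}\epsilon(v(\theta))$ and $\eta=\|v-v(\theta)\|_\infty$. Replacing $v(\theta)$ by $v$ changes each log CCP by at most $2\eta$, and hence the logarithm of each entry of $\bar F$ by at most $2\nu\eta$. Therefore
\begin{align*}
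\|\Phi^v(\theta,v)-v(\theta)\|_\infty&\le\beta\eta,\\
\osc\{\Phi^z(v,z)-z(\theta)\}&\le4\nu\eta+(1-\epsilon)\osc\{z-z(\theta)\}.
\end{align*}
This proves \eqref{eq:globalcontraction} with $|(v,z)|=\|v\|_\infty+\frac{1-\beta}{8\nu}\osc(z)$ and $\gamma_0=\max\{(1+\beta)/2,1-\epsilon\}$.

Differentiating \eqref{eq:globalcontraction} at $Y(\alpha)$ shows that $\Phi_Y$ has operator norm at most $\gamma_0$ at every equilibrium. Its norm is then at most $(1+\gamma_0)/2$ within a fixed distance of the equilibria. SA multiplies the error of a linear system by $\Phi_Y^q$ or its transpose. So SA is contractive, with $|\cdot|'$ the dual norm.

For the local modulus, choose a norm in which $\Phi_Y(\zeta)$ has operator norm arbitrarily close to $\rho(\Phi_Y(\zeta))$. Continuity of $\Phi_Y$ and the mean value theorem give $\gamma_q(\zeta)\le\rho(\Phi_Y)^q$. The $v$-block of $\Phi_Y$ has spectral radius $\beta$. At an equilibrium, the matrix in \eqref{eq:reversed} is the time reversal of $\bar F(v)$ and has the same eigenvalues. The $z$-block is its action modulo constant vectors, which removes the simple eigenvalue $1$. Hence $\rho(\Phi_Y)=\max\{\beta,\tau\}$.

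(ii) For $\zeta=(\alpha,Y^*)$, take $|y|_\zeta=\|A(\zeta)y\|$ and $|y|'_\zeta=\|A(\zeta)^\top y\|$. As $Y\to Y^*$, the ratios $\|A(\alpha,Y)y\|/|y|_\zeta$ and $\|A(\alpha,Y)^\top y\|/|y|'_\zeta$ tend to one, uniformly in $y\ne0$ and $\zeta\in\mZ$. So does $\|r(Y)\|/|Y-Y^*|_\zeta$. Lemma \ref{lem:residual}(ii) then gives the two linear inequalities in Definition \ref{def:contractive}, and Lemma \ref{lem:residual}(ii)--(iii) gives the inequality for $\Gamma^q$. They hold for any $\gamma<1$ above the maximum over $\mZ$ of $\{(c_A^2-1)/(c_A^2+1)\}^q$, because the condition number of each type's block is at most $c_A$. Shrinking $\mZ$ to $\zeta$ gives the bound on $\gamma_q(\zeta)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:invariance}}]
Consider a state with $A(\alpha,Y)$ nonsingular. Since $t>0$, the parameter is unchanged if and only if $\bar d=0$. The M-step is a strictly concave program, so this is equivalent to
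\begin{equation}\label{eq:vi}
g^\top(\alpha'-\alpha)\le0\qquad\text{for all }\alpha'\in\mK .
\end{equation}
Given \eqref{eq:vi}, $Y$ is unchanged if and only if $Y=\Gamma^q(\alpha,Y)$. By \eqref{eq:globalcontraction} for SA, and by Lemma \ref{lem:residual}(iii) for CGLS, this holds if and only if $(\alpha,Y)$ is an equilibrium. At a regular equilibrium, Lemma \ref{lem:solvers} shows that $D$ and $\lambda$ are unchanged if and only if they equal $D(\alpha)$ and $\lambda(\alpha)$. In that case $g=\nabla L(\alpha)$ by Lemma \ref{lem:score}, and \eqref{eq:vi} is stationarity. Hence $\mE_N^q=\mE_N$.

An MLE exists because the set of equilibria is compact. A regular MLE maximizes $L$ on its branch, so it is stationary and generates an element of $\mE_N$. Every element of $\mE_N$ comes from an equilibrium and cannot have a larger value of $\ell$. This proves the second claim. When $J=1$, all equilibria are regular by Lemma \ref{lem:solvers}(i).
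\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:global}}]
The cap guarantees $\|d_k\|+\|D_kd_k\|\le\Delta_k\to0$, whatever the accuracy of $D_k$. We repeatedly use that a nonnegative sequence with $a_{k+1}\le\gamma a_k+o(1)$ and $\gamma<1$ tends to zero.

\medskip
\noindent\emph{Step 1: the inner errors vanish.} For SA, let $\mZ$ be the set of all equilibria and $\zeta_k=(\alpha_k,Y(\alpha_k))$. By \eqref{eq:globalcontraction} and Lipschitz continuity of $Y(\cdot)$,
\[
|Y_{k+1}-Y(\alpha_{k+1})|\le\gamma_0\{|Y_k-Y(\alpha_k)|+C\Delta_k\},
\]
so $e_k\to0$.

For CGLS, $Y_k$ is bounded by Lemma \ref{lem:residual}(i). If $J=1$, Lemma \ref{lem:solvers}(i) then shows that \eqref{eq:nonsingular} holds automatically. Let $C_0$ be the limit superior in \eqref{eq:nonsingular}. For large $k$, we have $\|A^{-1}\|\le2C_0$ at the predicted point $(\alpha_{k+1},Y_k+D_kd_k)$. By Lemma \ref{lem:residual}(iii), each type's residual $r_k$ at $(\alpha_k,Y_k)$ satisfies $\|r_{k+1}\|\le\gamma'(\|r_k\|+C\Delta_k)$. Thus $r_k\to0$, and the same lemma gives $Y_{k+1}-Y_k\to0$. Every limit point of $(\alpha_k,Y_k)$ is therefore an equilibrium with $\|A^{-1}\|\le C_0$.

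Let $\mZ$ be the compact set of equilibria with $\|A^{-1}\|\le2C_0$. For large $k$, take a limit point nearest to $(\alpha_k,Y_k)$, and let $\zeta_k$ be the point above $\alpha_k$ on its branch. Then $\zeta_k\in\mZ$ and $e_k\to0$. Also $\zeta_{k+1}-\zeta_k\to0$, so consecutive reference points eventually lie on the same local branch.

For both solvers, Lemma \ref{lem:onestep}(i) now gives $\sigma_k\to0$. Hence $E_k\to0$, and the states and the matrices $H_k$ are bounded. Since $\|\bar d_k\|$ is at most the diameter of $\mK$, we have $t_k\ge c\Delta_k$ for large $k$. By Lemma \ref{lem:onestep}(iii), the bounded sequence $\Psi_k$ is eventually nondecreasing. Call its limit $L_\infty$. Then $\ell(\alpha_k,Y_k)\to L_\infty$ and $\sum_kt_k\mu_k<\infty$.

\medskip
\noindent\emph{Step 2: limit points are stationary.} Let $\zeta^*=(\alpha^*,Y^*)$ be a limit point of $\zeta_k$. On its branch, $L(\alpha^*)=L_\infty$. For any neighborhood $\mN$ of $\zeta^*$,
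\begin{equation}\label{eq:capture}
\sum_{k:\,\zeta_k\in\mN}\|d_k\|<\infty\quad\Longrightarrow\quad\zeta_k\to\zeta^* .
\end{equation}
Indeed, $\|\zeta_{k+1}-\zeta_k\|\le C\|d_k\|$ for large $k$. Take any ball in $\mN$ centered at $\zeta^*$. At some late date, the sequence is within half the radius of $\zeta^*$, and the remaining steps taken from $\mN$ have total length below half the radius. It never leaves the ball afterwards.

Suppose that $\nabla L(\alpha^*)^\top(\alpha'-\alpha^*)>0$ for some $\alpha'\in\mK$. Evaluate the M-step objective at the feasible step $\eta(\alpha'-\alpha_k)$, for a small fixed $\eta>0$. By \eqref{eq:scoreerror} and boundedness of $H_k$, there is a neighborhood $\mN$ such that $\mu_k\ge c$ for all large $k$ with $\zeta_k\in\mN$. For these $k$, we have $t_k\mu_k\ge c\|d_k\|$ by \eqref{eq:mstep}, and also $t_k\mu_k\ge c\Delta_k$. The first bound and \eqref{eq:capture} show that $\zeta_k\in\mN$ for all large $k$. The second then gives $\sum_k\Delta_k<\infty$, contradicting \eqref{eq:caps}. This proves (i).

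\medskip
\noindent\emph{Step 3: the whole sequence converges.} We use Theorem 3.1 of \citet{bolte2007}. It states that if an extended-real-valued function $\varphi$ is subanalytic, has a closed domain and is continuous on it, then near any critical point $a$ we have $|\varphi-\varphi(a)|^\chi\le C\operatorname{dist}(0,\partial\varphi)$ for some $\chi\in[0,1)$. The exponent may be increased, so we take $\chi\ge1/2$.

If utility is analytic, so is $L$ near $\alpha^*$, by the analytic implicit function theorem. Let $\varphi=-L$ on the intersection of $\mK$ with a small closed cube around $\alpha^*$, and $\varphi=+\infty$ elsewhere. By Step 2, $\alpha^*$ is critical. Writing $N_\mK$ for the normal cone, we obtain
\begin{equation}\label{eq:loj}
|L(\alpha)-L_\infty|^\chi\le C\operatorname{dist}(\nabla L(\alpha),N_\mK(\alpha))\qquad\text{for }\alpha\in\mK\text{ near }\alpha^*.
\end{equation}

Put $u_k=L_\infty-\Psi_k$, which is nonnegative and nonincreasing for large $k$, and put $\eta_k=\sqrt{\mu_k}+E_k$. We claim that
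\begin{equation}\label{eq:gap}
u_k^\chi\le C\eta_k
\end{equation}
for all large $k$ with $\zeta_k$ in a small neighborhood $\mN$ of $\zeta^*$. Since $u_k$ is bounded, we may assume that $\eta_k$ is small. By \eqref{eq:mstep}, $\|\bar d_k\|\le C\eta_k$, so \eqref{eq:loj} applies at $\bar\alpha_k=\alpha_k+\bar d_k$. Optimality in the M-step means that $g_k-H_k\bar d_k\in N_\mK(\bar\alpha_k)$. By \eqref{eq:scoreerror}, this vector is within $C\eta_k$ of $\nabla L(\bar\alpha_k)$. Hence $|L(\bar\alpha_k)-L_\infty|\le C\eta_k^{1/\chi}$. Moreover, \eqref{eq:mstep} and \eqref{eq:scoreerror} give
\[
|L(\bar\alpha_k)-L(\alpha_k)|\le|g_k^\top\bar d_k|+CE_k\|\bar d_k\|+C\|\bar d_k\|^2\le C\eta_k^2 .
\]
Thus $u_k\le C(\eta_k^{1/\chi}+\eta_k^2)$, which proves \eqref{eq:gap} because $1/\chi\le2$.

Next, Lemma \ref{lem:onestep}(iii) and \eqref{eq:mstep} give
\[
u_k-u_{k+1}\ge c\bigl(\|d_k\|\sqrt{\mu_k}+\|d_k\|^2+E_k^2\bigr)\ge c\|d_k\|\eta_k .
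\]
If $u_k=0$, then $d_k=0$. Otherwise, for large $k$ with $\zeta_k\in\mN$, concavity and \eqref{eq:gap} give
\[
u_k^{1-\chi}-u_{k+1}^{1-\chi}\ge(1-\chi)u_k^{-\chi}(u_k-u_{k+1})\ge c\|d_k\| .
\]
The left side is nonnegative for all large $k$ and has a finite sum. By \eqref{eq:capture}, $\zeta_k\to\zeta^*$. Since $E_k\to0$, the whole state converges, which proves (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:local}}]
By Lemma \ref{lem:score}, $\hat H\succeq\mI\succ0$. The matrix $I-\hat H^{-1}\mI$ is therefore self-adjoint in the inner product defined by $\hat H$, with eigenvalues in $[0,1)$. Its operator norm in that inner product is $\hat\rho<1$.

Fix $\bar\rho$ with $\max\{\hat\rho,\gamma_q(\hat\zeta)\}<\bar\rho<1$, which is possible by Lemma \ref{lem:solvers}. Let $\mZ$ be the branch above a closed ball around $\hat\alpha$. Take the ball small enough that it lies in the interior of $\mK$, that $L$ is strongly concave on it, and that the solver is $\gamma$-contractive on $\mZ$ for some $\gamma<\bar\rho$. We apply Lemma \ref{lem:onestep} with $\gamma_1\in(\gamma,\bar\rho)$.

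\medskip
\noindent\emph{Step 1: attraction and release of the cap.} Put $u_k=L(\hat\alpha)-\Psi_k$. For states near the fixed point, strong concavity and \eqref{eq:scoreerror} show that
\[
u_k,\qquad\|\alpha_k-\hat\alpha\|^2+E_k^2,\qquad\|g_k\|^2+E_k^2
\]
are bounded by constant multiples of one another. Suppose that $\alpha_k$ lies in the ball and $u_k$ is small. Then $\bar d_k=H_k^{-1}g_k$ has norm at most $C\sqrt{u_k}$, the point $\alpha_{k+1}$ lies in the ball, and $\mu_k\ge c\|g_k\|^2$. Lemma \ref{lem:onestep}(iii) gives $u_k-u_{k+1}\ge ct_ku_k$. In particular $u_{k+1}\le u_k$, so by induction these facts hold at all later dates.

Let $y_k=\sqrt{u_k}$. If $y_k=0$, the state is the fixed point and stays there. Otherwise $t_k\ge c\min\{1,\Delta_k/y_k\}$, and so
\[
y_{k+1}\le y_k-\frac{u_k-u_{k+1}}{2y_k}\le y_k-c_1\min\{y_k,\Delta_k\}
\]
for some $c_1\in(0,1)$. Since $\sum_k\Delta_k=\infty$, we have $y_k\le\Delta_k$ at arbitrarily late dates. Since $\Delta_{k+1}/\Delta_k\to1$, at any such date that is late enough,
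\[
y_{k+1}/\Delta_{k+1}\le(1-c_1/2)\,y_k/\Delta_k .
\]
By induction, $y_k/\Delta_k\to0$. Hence $\delta_k\to0$ and $\|\bar d_k\|=o(\Delta_k)$, so $t_k=1$ for all large $k$. The argument applies from any date at which $\|\delta_k\|$ is small enough. This proves (i) and the first claim of (ii).

\medskip
\noindent\emph{Step 2: the rate.} Let $a_k$ be the $\hat H$-norm of $\alpha_k-\hat\alpha$. For large $k$ we have $d_k=H_k^{-1}g_k$, where $H_k\to\hat H$ and $g_k=-\mI(\alpha_k-\hat\alpha)+o(a_k)+O(E_k)$. With Lemma \ref{lem:onestep}(ii), this gives
\[
a_{k+1}\le(\hat\rho+o(1))a_k+C_2E_k,\qquad E_{k+1}\le\gamma_1E_k+o(1)(a_k+E_k)
\]
for some constant $C_2$. Choose $K'$ so that $C_2+K'\gamma_1<K'\bar\rho$. Then
\[
a_{k+1}+K'E_{k+1}\le\bar\rho\,(a_k+K'E_k)
\]
for large $k$. So $a_k$, $e_k$ and $\|d_k\|$ are $O(\bar\rho^k)$. Since $\gamma_1<\bar\rho$, Lemma \ref{lem:onestep}(i) gives $\sigma_k=O(\bar\rho^k)$ as well. Letting $\bar\rho$ decrease to $\max\{\hat\rho,\gamma_q(\hat\zeta)\}$ proves (ii).

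\medskip
\noindent\emph{Step 3: the spectrum.} The score $g$ is continuously differentiable in the state and vanishes at the fixed point, and $H$ is continuous. Hence $d=H^{-1}g$ is differentiable there, and so is the SA iteration. Use the local coordinates
\[
\tilde Y=Y-Y(\alpha),\qquad\tilde\alpha=\alpha-\hat\alpha,\qquad\tilde D=D-D(\alpha),\qquad\tilde\lambda=\lambda-\lambda(\alpha).
\]
By \eqref{eq:prediction}, the new $\tilde Y$ equals $\Phi_Y^q\tilde Y$ to first order. By Lemma \ref{lem:score}, the new $\tilde\alpha$ equals $(I-\hat H^{-1}\mI)\tilde\alpha$ plus a term linear in $\tilde Y$. The new $\tilde D$ and $\tilde\lambda$ equal $\Phi_Y^q\tilde D$ and $(\Phi_Y^\top)^q\tilde\lambda$ plus terms linear in $(\tilde Y,\tilde\alpha)$. The Jacobian is thus block lower triangular, with the stated spectrum. Lemma \ref{lem:solvers}(i) gives its spectral radius.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:failure}}]
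Let $n=q+1$ and $\mA=\{0,1\}$. The states are $s_1$, $s_2$ and the pairs $(b,l)$ with $b\in\{0,1\}$ and $1\le l\le n$. Transitions are deterministic:
\[
s_1\to s_2\to(b,1)\to\dots\to(b,n)\to s_1,
\]
where $b$ is the action taken at $s_2$. Action $a$ pays $c_1\theta a$ at $s_1$ and $c_2\theta a$ at $s_2$. Either action pays $c\beta^{-n}\theta b$ at $(b,n)$, and all other payoffs are zero. The process is irreducible, and $s_1$ and $s_2$ have the same stationary probability. The optimal log odds are $c_1\theta$ at $s_1$, $(c_2+c)\theta$ at $s_2$, and zero elsewhere. EM-NPL maximizes the corresponding logit likelihood in its first iteration.

Let $V$ be the stored value function and let $\vartheta$ be the candidate parameter. After $q$ Bellman steps, the value at $(b,1)$ is a constant plus $\beta^qV(b,n)$. If $V$ was produced by Bellman steps at the previous parameter $\theta_k$, then $V(1,n)-V(0,n)=c\beta^{-n}\theta_k$. So for $k\ge1$, and at any fixed point, the log odds in the truncated M-step are $c_1\vartheta$ at $s_1$ and $c_2\vartheta+c\theta_k$ at $s_2$.

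For (i), take $(c_1,c_2)=(1,0)$, and let the true parameter be $0$, an interior point of $\Theta$. EM-NPL($q$) is then the logit MLE based on the choices at $s_1$ alone. The information per visit is $1/4$ at $s_1$ and $c^2/4$ at $s_2$. The ratio of asymptotic variances is therefore $1+c^2$.

For (ii), take $(c_1,c_2)=(0,1)$, and let $y$ be the sample log odds at $s_2$. Interior solutions satisfy $(1+c)\hat\theta=y$ and $\theta_{k+1}+c\theta_k=y$. Subtracting gives the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:original}}]
In this proof a subscript $0$ marks true values, a superscript $+$ marks updated values, and a dot marks a first-order deviation from the truth. Let $y$ collect $(\pi_m,\theta^m,P^m)$ over types, with the weights and CCPs varying in their simplices. Put $W(P)=(I-\beta F^P)^{-1}b(P)$. For each type, the solver output is
\[
W^+=W(P)+(\beta F^P)^q\{W-W(P)\}.
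\]
The rest of the population iteration is a map $y^+=\Xi(y,W^+)$ that does not depend on $q$. It is differentiable at the truth, because the M-step Hessian is nonsingular. With $B=(\beta F^{P_0})^q$,
\begin{equation}\label{eq:Wlinear}
\dot W^+=B\dot W+(I-B)W_P[\dot P].
\end{equation}
EM-NPL corresponds to $B=0$. For each type, let $Z$ be the first $d_\theta$ columns of $W$, and let $V=W(\theta_0^\top,1)^\top$. The pair $(V,Z)$ is a linear change of coordinates for $W$. We establish two facts.

The first is the zero-Jacobian property of \citet{am2002}: $W_P[\dot P](\theta_0^\top,1)^\top=0$. Indeed, this vector equals $(I-\beta F^{P_0})^{-1}$ applied to the vector with entries
\[
\sum_a\dot P(a|x)\{v_0(x,a)-\log P_0(a|x)+\kappa-1\}.
\]
The term in braces does not depend on $a$, and $\sum_a\dot P(a|x)=0$. By \eqref{eq:Wlinear}, it follows that $\dot V^+=B\dot V$.

The second fact is that, at the truth, the derivative of $\Xi$ in $Z^+$ vanishes when $V^+$ is held fixed. At the true parameters, the posterior weights and the probabilities $\Lambda$ depend on $W^+$ only through $V^+$. The first-order condition of the M-step for type $m$ is
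\[
\sum_{x,a}\Bigl\{\phi(x,a)+\beta\sum_{x'}f(x'|x,a)Z^+(x')^\top\Bigr\}\;
\mathbb{E}\Bigl[w_{im}\sum_t\mathbf 1\{x_{it}=x\}\bigl(\mathbf 1\{a_{it}=a\}-\Lambda(a|x)\bigr)\Bigr]=0 ,
\]
where $Z^+(x')$ is row $x'$ of $Z^+$. At the truth, $w_{im}$ is the true posterior. Each expectation is then $\pi_{m,0}$ times the type-$m$ mean of a sum of choice residuals, which is zero. The condition therefore continues to hold at $\theta_0^m$ when only $Z^+$ changes. By the implicit function theorem, the updated parameters do not move, and so neither do the updated weights and CCPs.

The linearized iteration is thus
\[
\dot V^+=B\dot V,\qquad\dot y^+=\Xi_y\dot y+\Xi_VB\dot V,\qquad\dot Z^+=B\dot Z+(\text{a term linear in }\dot y).
\]
It is block lower triangular. Its diagonal blocks are $\Xi_y$, which does not depend on $q$, and copies of each type's $B$. Setting $B=0$ gives $\rho(R^{\mathrm{NPL}})=\rho(\Xi_y)$. Since $F^{P_0}$ is stochastic, $\rho(B)=\beta^q$, and the result follows.
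\end{proof}

\end{document}
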